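# Online multiple testing is α-investing: a complete class theorem and the exact limit of power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online multiple testing has progressed through more and more liberal sufficient conditions for error control. This paper proves converses, which apply to every non-randomized online procedure. First, when hypotheses may be chosen in the light of earlier results, a procedure controls the marginal false discovery rate (mFDR) if and only if it is an α-investing rule, in a broad but explicit sense. For discrete tests, this gives the most powerful valid procedure by a recursion on the wealth. Second, we find the optimal long-run power in the two-group model. It is the offline oracle power multiplied by an explicit survival probability, and it is approached by procedures that do not know the model. For bounded likelihood ratios this probability is less than one, so no valid procedure avoids α-death. Third, online control of the false discovery rate (FDR) at level α forces mFDR control at level 2α, up to half a false discovery, and the factor 2 is sharp. At stopping times, FDR control also forces time-uniform exponential bounds on the number of false discoveries.

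## 1. Introduction

### 1.1. Background

In online multiple testing (OMT), hypotheses arrive one at a time and each decision is final. The standard design is α-investing (Foster and Stine, 2008). The procedure holds some wealth, pays for each test, and earns wealth back with each discovery.

Döhler, Meah and Roquain (2021), hereafter DMR, observed that classical rules overpay when the null $p$-values are discrete. They showed how to recover the excess as a *super-uniformity reward*. Their work raises a question common to all such improvements: how much more is there to gain, possibly from procedures that keep no wealth at all? An answer requires necessary conditions for error control.

### 1.2. Existing literature on online multiple testing

Sufficient conditions include generalized α-investing (Aharoni and Rosset, 2014), LORD (Javanmard and Montanari, 2018), GAI++ and LORD++ (Ramdas et al., 2017), SAFFRON (Ramdas et al., 2018), and the SUR-GAI++ rules of DMR. Tian and Ramdas (2021) treat the family-wise error rate (FWER). Time-uniform guarantees for particular families of rules are due to Katsevich and Ramdas (2020), Xu and Ramdas (2022), and Fischer, Xu and Ramdas (2024).

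Less is known about optimality. Aharoni and Rosset optimize the expected reward of one step within their class. Chen and Arias-Castro (2021) obtain first-order detection boundaries for signals of growing strength. Gang, Sun and Wang (2023) imitate the oracle of Sun and Cai (2007), with guarantees that rely on a mixture model. The exhaustion of wealth, or *α-death*, is a familiar weakness of specific rules (Ramdas et al., 2017). Hao et al. (2026) quantify it after a long run of nulls, for rules with summable thresholds. To our knowledge, the largest power compatible with online mFDR control was not known.

### 1.3. Contributions of the paper

We use three nested models, defined in Section 2.1: independent $p$-values, conditionally super-uniform $p$-values, and adaptively chosen hypotheses.

| Result | Validity assumed under | Reference |
|---|---|---|
| α-investing is necessary and sufficient for mFDR and FWER control | adaptive hypotheses | Theorem 3.1 |
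| Most powerful procedure for discrete tests | adaptive hypotheses | Corollary 3.2 |
| Smallest probability of α-death, and exact limit of power | adaptive hypotheses, or conditional super-uniformity with condition (R) | Theorems 4.1, 4.2 |
| FDR control implies mFDR control, with sharp factor 2 | any of the three models | Theorem 5.1 |
| FDR control at stopping times implies time-uniform bounds | any of the three models | Theorem 5.2 |

All proofs are in Appendix A.

### 1.4. Relation to closure principles

The closest converse results come from closed testing (Fischer, Bofill Roig and Brannath, 2024; Fischer and Ramdas, 2024). Related e-value constructions and complete classes appear in Xu, Fischer and Ramdas (2026), de Heide (2026), and Sun and Wang (2026). These describe a procedure by one test or e-value for each *subset* of hypotheses. Our description uses a single real-valued process, which is what makes the optimal power computable.

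The tools we use are classical. The representation is a Snell envelope argument, in the spirit of Ramdas et al. (2020) for a single hypothesis. Section 4 uses the Lundberg exponent of ruin theory. Section 5 adapts the Bellman function proof of the Carleson embedding theorem (Nazarov and Treil, 1996) and the John–Nirenberg iteration (Garsia, 1973).

## 2. Preliminaries

### 2.1. Setting, procedure and assumptions

The $p$-value $p_t$ of hypothesis $H_t$ lies in a known Borel set $\mathcal S_t\subset[0,1]$ containing 1. As in DMR, a null bounding function $F_t$ is given. We take it to be the c.d.f. of a law on $\mathcal S_t$, with $F_t(u)\le u$. The possible null laws are
$$\mathcal Q_t=\{Q\text{ on }\mathcal S_t:\ Q([0,u])\le F_t(u)\text{ for all }u\}.$$
The *classical case* is $\mathcal S_t=[0,1]$ and $F_t(u)=u$. For discrete tests, $\mathcal S_t$ is finite.

A *history* $h$ is a finite sequence of $p$-values, and $hx$ is its extension by $x$. We write $\mathcal F_t=\sigma(p_1,\dots,p_t)$. A *procedure* is a Borel map $\delta$ from histories to $\{0,1\}$. It rejects $H_t$ when $\delta_t=\delta(p_1,\dots,p_t)=1$. Equivalently, it rejects when $p_t$ falls in a region $D_t$ determined by the past. We assume neither thresholding nor monotonicity, but we exclude external randomization.

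A *stream* specifies, for each history of length $t-1$, a status $N_t\in\{0,1\}$ and a conditional law for $p_t$. If $N_t=1$, then $H_t$ is true and this law belongs to $\mathcal Q_t$. Otherwise the law is arbitrary. The three models are:

- $\mathcal P_{\rm ind}$: the $N_t$ are deterministic and the $p_t$ are independent;
- $\mathcal P_{\rm cond}$: the $N_t$ are deterministic, which is the usual conditional super-uniformity assumption;
- $\mathcal P_{\rm ad}$: all streams.

The last model arises even with independent experiments, as soon as the analyst uses past results to choose which experiment to run next.

### 2.2. Error rates and power

Let $R_T=\sum_{t\le T}\delta_t$ and $V_T=\sum_{t\le T}N_t\delta_t$, and let $\mathrm{FDP}_T=V_T/(1\vee R_T)$ be the false discovery proportion. Power is measured by $\mathbf E(R_T-V_T)$.

A *budget* is a nondecreasing function $b:\{0,1,\dots\}\to[0,\infty)$. A procedure is *$b$-valid* over a model if
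$$\mathbf E V_\tau\le \mathbf E\, b(R_\tau)\tag{1}$$
for every stream in the model and every bounded stopping time $\tau$. For $\alpha\in(0,1)$, the budget $\alpha(1\vee r)$ gives the mFDR of DMR. The budget $w_0+\alpha r$ gives the original mFDR of Foster and Stine.

FWER control means $\mathbf P(V_T\ge1)\le\alpha$ for all $T$. *Anytime FDR control* means $\mathbf E\,\mathrm{FDP}_\tau\le\alpha$ for all bounded $\tau$. All these inequalities extend to mixtures of streams.

**Remark 2.1.** Suppose a procedure never rejects a $p$-value equal to 1. Over $\mathcal P_{\rm cond}$ or $\mathcal P_{\rm ad}$, control at deterministic times then implies control at bounded stopping times. Indeed, setting $p_t=1$ for $t>\tau$ gives another stream of the same model.

### 2.3. Wealth and charges

**Definition 2.1.** A *charge* for a region $D\subset\mathcal S_t$ is a function $c:\mathcal S_t\to[0,\infty)$ such that
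$$\int c\,dQ\ge Q(D)\quad\text{for all }Q\in\mathcal Q_t.\tag{2}$$
A procedure is an *α-investing rule with budget $b$* if one can choose charges $c_t$ for $D_t$, depending on the past, so that the wealth
$$W_T=b(R_T)-\sum_{t\le T}c_t(p_t)\tag{3}$$
is nonnegative for every $T$ and every sequence of $p$-values.

Charges are required to be universally measurable functions of the history, which is automatic for discrete tests. The usual rules have $D_t=[0,\alpha_t]$ and the following charges.

| Rule | Charge $c_t(p)$ |
|---|---|
| Foster–Stine | $\alpha_t\mathbf 1\{p>\alpha_t\}/(1-\alpha_t)$ |
| LORD++ | $\alpha_t$ |
| SAFFRON | $\alpha_t\mathbf 1\{p>\lambda\}/(1-\lambda)$ |
| $\rho$LORD (DMR) | $F_t(\alpha_t)$ |
| $\rho$ALORD (DMR) | $F_t(\alpha_t)\mathbf 1\{p\ge\lambda\}/(1-\lambda)$ |

## 3. Online mFDR and FWER control

### 3.1. The complete class

**Theorem 3.1.** Consider any procedure.

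(i) It is $b$-valid over $\mathcal P_{\rm ad}$ if and only if it is an α-investing rule with budget $b$.

(ii) It controls the FWER at level $\alpha$ over $\mathcal P_{\rm ad}$ if and only if there are charges $c_t$ for $D_t$, vanishing on $D_t$, such that along every history
$$\prod_{t\le T}\bigl(1+c_t(p_t)\bigr)\le\frac1{1-\alpha}.$$

The representation reproduces the decisions of the procedure exactly. Part (i) also shows that all the rules in the table remain valid over $\mathcal P_{\rm ad}$.

### 3.2. Procedures based on past decisions

**Corollary 3.1.** Suppose that $\delta_t=\mathbf 1\{p_t\le\alpha_t\}$, where $\alpha_t\in[0,1)$ depends only on $\delta_1,\dots,\delta_{t-1}$. Put $b_t=b(R_{t-1}+1)-b(R_{t-1})$. The procedure is $b$-valid over $\mathcal P_{\rm ad}$ if and only if there are functions $\phi_t\ge0$ and $\psi_t$ of the past decisions such that, with $W_0=b(0)$,
$$W_t=W_{t-1}-\phi_t+\delta_t\psi_t\ge0,\qquad \psi_t\le b_t+\min\Bigl(\phi_t,\ \frac{\phi_t}{F_t(\alpha_t)}-1\Bigr).$$
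Here the ratio is $+\infty$ if $F_t(\alpha_t)=0$.

For $b(r)=\alpha(1\vee r)$, these are the SUR-GAI++ constraints of DMR (their Appendix C), except that the payout $\psi_t$ may be negative. With this one change, their sufficient condition is necessary. In the classical case, the same is true of GAI++.

### 3.3. The most powerful procedure for discrete tests

Let the sets $\mathcal S_t$ be finite. Evaluate power under a working model with independent pairs $(N_t,p_t)$, and put
$$g_t(x)=\mathbf P(p_t=x),\qquad s_t(x)=\mathbf P(N_t=0,\ p_t=x).$$
Fix a horizon $T$. Set $J_T=0$ and
$$J_{t-1}(w,r)=\max_{D,c}\sum_{x\in\mathcal S_t}\Bigl\{s_t(x)\mathbf 1_D(x)+g_t(x)\,J_t\bigl(w_x,\ r+\mathbf 1_D(x)\bigr)\Bigr\},\tag{4}$$
where $w_x=w+b(r+\mathbf 1_D(x))-b(r)-c(x)$. The maximum is over regions $D$ and charges $c$ for $D$ such that every $w_x$ is nonnegative.

**Corollary 3.2.** Among all procedures that are $b$-valid over $\mathcal P_{\rm ad}$, the largest value of $\mathbf E(R_T-V_T)$ is $J_0(b(0),0)$. It is attained by following the maximizers in (4).

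This procedure remains valid if the working model is wrong. For $b(r)=w_0+\alpha r$, the function $J_t$ does not depend on $r$. For $b(r)=\alpha(1\vee r)$, it depends on $r$ only through $\mathbf 1\{r\ge1\}$. The best use of a null bounding family is therefore a one-dimensional control problem, whatever the number of hypotheses.

## 4. The exact limit of power

Throughout this section $b(r)=w_0+\alpha r$, with $w_0>0$. The impossibility results also apply to the budget $\alpha(1\vee r)$, by taking $w_0=\alpha$.

### 4.1. α-death cannot be avoided

Let $H(z)=z\log z-z+1$. For $0<\ell<\alpha$, define
$$\vartheta=\min_{\ell\le\rho<\ell/\alpha}\ \frac{H(\rho)}{\ell-\alpha\rho},\tag{5}$$
and put $\vartheta=\infty$ if $\ell=0$.

This constant has a simple form. Let $\rho_0<1$ solve $\rho_0=e^{-(\alpha/\ell)(1-\rho_0)}$, so that $\rho_0$ is the extinction probability of a branching process with Poisson$(\alpha/\ell)$ offspring. Differentiating (5) shows that
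$$e^{-\vartheta w_0}=\rho_0^{\,w_0/\alpha}\quad\text{if }\rho_0\ge\ell,\qquad\quad \vartheta=\frac{H(\ell)}{\ell(1-\alpha)}\quad\text{otherwise}.$$

Suppose now that the $p_t$ are independent, with laws $G_t$. Suppose that for some $Q_t\in\mathcal Q_t$ and constants $0<m<1<L$,
$$m\le f_t:=\frac{dG_t}{dQ_t}\le L,\qquad \ell:=\frac mL<\alpha.\tag{6}$$
For the model $\mathcal P_{\rm cond}$ we also use the following condition on the regions that are worth testing.

**(R)** There is $\alpha'>\alpha$ such that, for all $t$ and all Borel $D$ with $mQ_t(D)<\alpha'G_t(D)$,
$$G_t(D)\le L\,Q_t(D)\,\bigl(1-G_t(D)\bigr).$$

**Theorem 4.1.** Assume (6). Suppose that a procedure is $b$-valid over $\mathcal P_{\rm ad}$, or that it is $b$-valid over $\mathcal P_{\rm cond}$ and (R) holds. Then
$$\mathbf P(R_\infty<\infty)\ge e^{-\vartheta w_0}.$$

**Remark 4.1.** If $m>\alpha$, condition (R) can always be enforced by enlarging $L$. Take $\alpha'\in(\alpha,m)$. Any $D$ as in (R) has $1-G_t(D)\ge m(1-Q_t(D))>m-\alpha'$, so it suffices to replace $L$ by $L/(m-\alpha')$.

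Bounded densities arise for exact discrete tests with bounded sample sizes, and for $t$-tests with fixed degrees of freedom and bounded effects (Chi, 2007). In these settings, when the null proportion exceeds $\alpha$, every procedure valid under conditional super-uniformity has a positive probability of α-death.

### 4.2. The two-group model

Consider the classical case. Let the pairs $(N_t,p_t)$ be i.i.d., with $\mathbf P(N_t=1)=\pi_0$ and uniform null $p$-values. Assume that the marginal c.d.f. $G$ has a nonincreasing density $g$. Put
$$L=g(0+)\le\infty,\qquad m=g(1-),\qquad \ell=m/L,$$
and assume $\ell<\alpha$. Define
$$u^*=\max\{u\in[0,1]:mu\le\alpha G(u)\},\qquad \Lambda=G(u^*)-\pi_0u^*.$$
Thus $\Lambda$ is the number of true discoveries per test made by the offline oracle that uses the identifiable null proportion $m$.

**Theorem 4.2.**

(i) Every procedure that is $b$-valid over $\mathcal P_{\rm ad}$ satisfies
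$$\limsup_{T\to\infty}\frac{\mathbf E(R_T-V_T)}{T}\le\bigl(1-e^{-\vartheta w_0}\bigr)\Lambda.\tag{7}$$
The same holds over $\mathcal P_{\rm cond}$ if $\ell=0$, or if (R) holds with $Q_t$ uniform.

(ii) There are α-investing rules $\mathcal A_1,\mathcal A_2,\dots$ with budget $b$, depending only on $(\alpha,w_0)$, such that for every $(\pi_0,G)$ as above,
$$\lim_{n\to\infty}\ \liminf_{T\to\infty}\frac{\mathbf E_{\mathcal A_n}(R_T-V_T)}{T}=\bigl(1-e^{-\vartheta w_0}\bigr)\Lambda.$$

When $\ell=0$, as for Gaussian shifts, testing online costs nothing to first order. When $\ell>0$, it costs a fixed fraction of the power, however long the stream.

**Example 4.1.** Take $\alpha=w_0=0.05$, $\pi_0=0.9$ and Beta$(1,351)$ alternatives. Then $L=36$, $m=0.9$, $\alpha/\ell=2$ and $\rho_0\approx0.203$.

By concavity of $G$, condition (R) holds as soon as $G(u)\le Lu(1-G(u))$ on $[0,\bar u]$ for some $\bar u>u^*$. One then takes $\alpha'=m\bar u/G(\bar u)$. Here $u^*<0.006$, and for $u\le0.006$,
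$$Lu-G(u)\ge0.1\Bigl\{\tbinom{351}2u^2-\tbinom{351}3u^3\Bigr\}\ge(Lu)^2\ge Lu\,G(u).$$
So under conditional super-uniformity, the best possible long-run power is 79.7% of the oracle power.

## 5. Online FDR control

The FDR and the mFDR are usually regarded as incomparable. For example, FDR-optimal offline rules can have an mFDR far above the nominal level (Heller and Rosset, 2021). Online procedures have much less freedom.

### 5.1. FDR control implies mFDR control

**Theorem 5.1.** Let $\mathcal P$ be any of the three models.

(i) Fix $T$. If a procedure satisfies $\mathbf E\,\mathrm{FDP}_T\le\alpha$ for all streams in $\mathcal P$, then for all these streams
$$\mathbf EV_T\le2\alpha\,\mathbf E(1\vee R_T)+\tfrac12.\tag{8}$$
Under anytime FDR control, (8) holds at all bounded stopping times.

(ii) In the classical case, for each $\alpha\le1/2$, there is a procedure with anytime FDR control at level $\alpha$ over $\mathcal P_{\rm ad}$, and a stream in $\mathcal P_{\rm ind}$, such that $\mathbf ER_T\to\infty$ and $\mathbf EV_T/\mathbf ER_T\to2\alpha$.

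By (ii), the factor 2 cannot be lowered, whatever the additive constant.

### 5.2. Time-uniform guarantees

**Theorem 5.2.** Let $\mathcal P$ be any of the three models. If a procedure has anytime FDR control at level $\alpha$ over $\mathcal P$, then for every stream in $\mathcal P$:

(i) $\mathbf EV_\tau\le e\alpha\,\mathbf E(R_\tau+1)$ for all bounded $\tau$;

(ii) $\mathbf E\sup_t\mathrm{FDP}_t\le4\alpha$;

(iii) $\mathbf P\bigl(\exists t:\ V_t\ge k(e\alpha R_t+1)\bigr)\le e^{-k}$ for all integers $k\ge1$;

(iv) $\limsup_t\mathrm{FDP}_t\le\alpha$ almost surely on $\{R_\infty=\infty\}$.

Together with Theorem 3.1, these results show that every procedure with anytime FDR control over $\mathcal P_{\rm ad}$ is an α-investing rule, with either budget $\frac12+2\alpha(1\vee r)$ or $e\alpha(1+r)$. If $e\alpha<1$, Theorem 4.1 also applies to anytime FDR procedures, with $\alpha$ and $w_0$ both replaced by $e\alpha$.

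## 6. Discussion

### 6.1. Conclusion

When hypotheses are chosen adaptively, designing an mFDR procedure is the same as choosing regions and charges. This reduction gives the optimal use of discreteness at a finite horizon and the optimal long-run power. It also shows that α-death is a consequence of the error guarantee, which a better spending sequence cannot remove.

The converses rely on two features of the setting. Alternative laws are unrestricted, as in the usual validity theorems, and procedures are not randomized. The second restriction matters: rejecting everything with probability $\alpha$ controls the FDR and violates (8).

### 6.2. Another viewpoint

The proof of Theorem 3.1 computes, after each history, the worst expected overspending that the future can still produce. The charge is the decrease of this liability. It cannot be negative, because the observed $p$-value could have come from a false hypothesis. The same observation drives Section 5: an online guarantee holds afresh after every history.

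### 6.3. Future directions

Three questions remain open here. We have not determined the exact power over $\mathcal P_{\rm cond}$ when (R) fails, or over $\mathcal P_{\rm ind}$. For the FDR, we bound the probability of α-death but do not give its exact value. Finally, we do not claim that the constants in Theorem 5.2 are sharp.

## References

- Aharoni, E. and Rosset, S. (2014). Generalized α-investing: definitions, optimality results and application to public databases. *JRSS B* 76.
- Bertsekas, D. and Shreve, S. (1978). *Stochastic Optimal Control: The Discrete-Time Case*. Academic Press.
- Chen, S. and Arias-Castro, E. (2021). On the power of some sequential multiple testing procedures. *Ann. Inst. Statist. Math.* 73.
- Chi, Z. (2007). On the performance of FDR control: constraints and a partial solution. *Ann. Statist.* 35.
- de Heide, R. (2026). Dynamic e-closure for online hypotheses with any-time-valid evidence. arXiv:2608.09927.
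- Döhler, S., Meah, I. and Roquain, E. (2021). Online multiple testing with super-uniformity reward. arXiv:2110.01255.
- Fischer, L., Bofill Roig, M. and Brannath, W. (2024). The online closure principle. *Ann. Statist.* 52.
- Fischer, L. and Ramdas, A. (2024). Admissible online closed testing must employ e-values. arXiv:2407.15733.
- Fischer, L., Xu, Z. and Ramdas, A. (2024). An online generalization of the (e-)Benjamini–Hochberg procedure. arXiv:2407.20683.
- Foster, D. and Stine, R. (2008). α-investing: a procedure for sequential control of expected false discoveries. *JRSS B* 70.
- Gang, B., Sun, W. and Wang, W. (2023). Structure-adaptive sequential testing for online false discovery rate control. *JASA* 118.
- Garsia, A. (1973). *Martingale Inequalities*. Benjamin.
- Hao, Q., Zhou, K., Kong, F. and Wei, H. (2026). A regret perspective on online multiple testing. arXiv:2605.13916.
- Heller, R. and Rosset, S. (2021). Optimal control of false discovery criteria in the two-group model. *JRSS B* 83.
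- Javanmard, A. and Montanari, A. (2018). Online rules for control of false discovery rate and false discovery exceedance. *Ann. Statist.* 46.
- Katsevich, E. and Ramdas, A. (2020). Simultaneous high-probability bounds on the false discovery proportion in structured, regression and online settings. *Ann. Statist.* 48.
- Nazarov, F. and Treil, S. (1996). The hunt for a Bellman function. *Algebra i Analiz* 8.
- Ramdas, A., Ruf, J., Larsson, M. and Koolen, W. (2020). Admissible anytime-valid sequential inference must rely on nonnegative martingales. arXiv:2009.03167.
- Ramdas, A., Yang, F., Wainwright, M. and Jordan, M. (2017). Online control of the false discovery rate with decaying memory. *NeurIPS*.
- Ramdas, A., Zrnic, T., Wainwright, M. and Jordan, M. (2018). SAFFRON: an adaptive algorithm for online control of the false discovery rate. *ICML*.
- Sun, L. and Wang, R. (2026). Admissibility and complete classes for false discovery rate control with e-values. arXiv:2607.14380.
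- Sun, W. and Cai, T. (2007). Oracle and adaptive compound decision rules for false discovery rate control. *JASA* 102.
- Tian, J. and Ramdas, A. (2021). Online control of the familywise error rate. *Stat. Methods Med. Res.* 30.
- Xu, Z., Fischer, L. and Ramdas, A. (2026). Improving online FDR procedures via online analogs of e-closure and compound e-values. arXiv:2603.24792.
- Xu, Z. and Ramdas, A. (2022). Dynamic algorithms for online multiple testing. arXiv:2010.13953.

## Appendix A. Proofs

The two auxiliary lemmas used below are in Section A.4.

### A.1. Proofs for online mFDR and FWER control

**Proof of Theorem 3.1(i).** For an α-investing rule, $0\le c_t\le b(t)$. The process $V_T-\sum_{t\le T}c_t(p_t)$ is a supermartingale, by (2) when $N_t=1$ and by $c_t\ge0$ when $N_t=0$. Optional stopping and $W_\tau\ge0$ give (1).

Conversely, apply Lemma A.1 with $\mathcal L(v,r)=v-b(r)$. Allow two kinds of moves: a true hypothesis with any law in $\mathcal Q_t$, or a false hypothesis with any point mass. The resulting strategies are streams of $\mathcal P_{\rm ad}$.

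The value has the form $U(v,h)=v+U(h)$, and validity gives $U(\emptyset)\le0$. By the lemma, for all $x\in\mathcal S_t$ and $Q\in\mathcal Q_t$,
$$U(h)\ge-b(R(h)),\qquad U(h)\ge U(hx),\qquad U(h)\ge Q(D_t)+\int U(hx)\,Q(dx).$$
In particular $U$ is finite. The last two inequalities say that $c_t(x)=U(h)-U(hx)$ is a charge for $D_t$. Along any history $h$, these charges sum to $U(\emptyset)-U(h)\le b(R(h))$. ∎

**Proof of Theorem 3.1(ii).** Given such charges, let $M_T=\mathbf 1\{V_T=0\}\prod_{t\le T}(1+c_t(p_t))$. Since $c_t$ vanishes on $D_t$, (2) gives $\int_{D_t^c}(1+c_t)\,dQ\ge1$ for $Q\in\mathcal Q_t$. So $M$ is a submartingale, and
$$1\le\mathbf EM_T\le\mathbf P(V_T=0)/(1-\alpha).$$

Conversely, use the same moves with $\mathcal L(v,r)=\mathbf 1\{v\ge1\}$, and put $w(h)=1-U(0,h)$. Validity and Lemma A.1 give
$$1-\alpha\le w(h)\le w(hx)\le1,\qquad w(h)\le\int_{D_t^c}w(hx)\,Q(dx).$$
Hence $c_t(x)=\mathbf 1_{D_t^c}(x)\{w(hx)/w(h)-1\}$ is a charge for $D_t$. The product along $h$ is at most $w(h)/w(\emptyset)\le1/(1-\alpha)$. ∎

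**Proof of Corollary 3.1.** By induction in (13), $U(h)$ depends on $h$ only through the decisions. So the charge constructed above takes one value $\phi_t$ off $D_t$, and one value on $D_t$, which we write as $\phi_t+b_t-\psi_t$.

A function of this form is nonnegative exactly when $\phi_t\ge0$ and $\psi_t\le\phi_t+b_t$. Condition (2) reads
$$\phi_t+q\,(b_t-\psi_t-1)\ge0\quad\text{for all }q\in[0,F_t(\alpha_t)].$$
These are the stated constraints, and (3) is the stated recursion. Both directions now follow from Theorem 3.1(i). ∎

**Proof of Corollary 3.2.** The feasible set in (4) is nonempty, locally bounded in $w$, and has a closed graph. By backward induction, $J_t$ is upper semicontinuous in $w$ and the maxima are attained.

By Theorem 3.1, any valid procedure uses a feasible pair $(D_t,c_t)$ at every step. Hence $\mathbf E[R_t-V_t+J_t(W_t,R_t)]$ is nonincreasing in $t$, which gives the upper bound. This expectation is constant for the rule that follows the maximizers and stops testing after $T$. That rule is valid by Theorem 3.1. ∎

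### A.2. Proofs for the limit of power

**Proof of Theorem 4.1.** Call the two hypotheses case 1 ($\mathcal P_{\rm ad}$) and case 2 ($\mathcal P_{\rm cond}$).

*Step 1: a wealth process.* We claim that there are bounded functions $c_t$, determined by the past, for which (3) is nonnegative and
$$\int c_t\tilde f\,dQ_t\ge m\,Q_t(D_t).\tag{9}$$
In case 1, this holds for every bounded $\tilde f\ge m$. In case 2, it holds for those that also satisfy $\int\tilde f\,dQ_t=1$.

In case 1, take the charges of Theorem 3.1.

In case 2, apply Lemma A.1 with $\mathcal L(v,r)=v-b(r)$ and the following moves. With probability $m$ the hypothesis is true and $p_t\sim Q_t$. Otherwise it is false and $p_t\sim\nu$, where $\nu$ may be chosen freely. Again $U(v,h)=v+U(h)$, and the strategies can be taken to depend on the $p$-values only.

The statuses are then i.i.d. coin flips. Conditioning on them shows that each strategy is a mixture of streams in $\mathcal P_{\rm cond}$. Any initial history $h$ can be produced by false hypotheses, so validity gives $-b(R(h))\le U(h)\le0$.

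Put $c_t(x)=U(h)-U(hx)$, which may now be negative. As before, $W_T\ge0$. The move $d\nu=(\tilde f-m)\,dQ_t/(1-m)$ gives (9).

*Step 2: a one-step inequality.* Fix $\theta>\vartheta$. We show that for some $\gamma>0$, independent of $t$ and of the history,
$$I:=\int e^{\theta(c_t-\alpha\mathbf 1_{D_t})}\,dG_t-1\ \ge\ \gamma\,G_t(D_t).\tag{10}$$
Drop the index $t$, and write $a=Q(D)$ and $r=G(D)\le La$.

For all real $y$ and all $z>0$, we have $e^y-1\ge zy-H(z)$. Take $z=\tilde f/f$, integrate against $G$, and use (9):
$$I\ge\int_D\bigl\{\theta(m-\alpha\tilde f)-fH(\tilde f/f)\bigr\}\,dQ-\int_{D^c}fH(\tilde f/f)\,dQ.\tag{11}$$

Let $\rho$ attain the minimum in (5) and put $d=\ell-\alpha\rho>0$, so that $H(\rho)=\vartheta d$. On $D$, write $f=(1-s)m+sL$ with $s=s(x)\in[0,1]$, and choose
$$\tilde f=(1-s)m+s\rho L.$$
Since $\rho\ge\ell$, we have $m\le\tilde f\le\rho L$, and hence $m-\alpha\tilde f\ge Ld$. The map $(f,\tilde f)\mapsto fH(\tilde f/f)$ is jointly convex, so $fH(\tilde f/f)\le sLH(\rho)$.

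The first integrand in (11) is therefore at least $(\theta-\vartheta)Ld+(1-s)LH(\rho)$. Since $(1-s)L\ge L-f$, the first integral is at least
$$(\theta-\vartheta)\,d\,r+H(\rho)(La-r).\tag{12}$$

In case 1, take $\tilde f=f$ off $D$. The second integral in (11) vanishes, and (10) follows.

In case 2, suppose first that $ma\ge\alpha'r$. Taking $\tilde f=f$ everywhere in (11) gives $I\ge\theta(\alpha'-\alpha)r$.

Otherwise (R) applies, and gives $r<1$ and $La-r\ge r^2/(1-r)$. Keep the above choice of $\tilde f$ on $D$. Off $D$, take $\tilde f=\kappa f$, with the constant $\kappa$ chosen so that $\int\tilde f\,dQ=1$. On $D$ we have $0\le f-\tilde f\le(1-\rho)f$, so
$$0\le\kappa-1\le(1-\rho)\,r/(1-r).$$
Now $H(z)\le(z-1)^2/2$ for $z\ge1$, and the reverse inequality holds for $z\le1$. So the second integral in (11) satisfies
$$(1-r)H(\kappa)\le\frac{(1-\rho)^2}{2}\cdot\frac{r^2}{1-r}\le H(\rho)(La-r).$$
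Combined with (12), this proves (10).

*Step 3: conclusion.* Let $Z_t=e^{-\theta W_t}\in(0,1]$. By (10),
$$\mathbf E[Z_t-Z_{t-1}\mid\mathcal F_{t-1}]\ge\gamma\,Z_{t-1}\,\mathbf E[\delta_t\mid\mathcal F_{t-1}].$$
So $Z$ is a bounded submartingale, with a limit $Z_\infty$, and $\mathbf E\sum_tZ_{t-1}\delta_t\le1/\gamma$. This forces $Z_\infty=0$ almost surely on $\{R_\infty=\infty\}$. Therefore
$$e^{-\theta w_0}\le\mathbf EZ_\infty\le\mathbf P(R_\infty<\infty).$$
Let $\theta\downarrow\vartheta$. ∎

**Proof of Theorem 4.2(i).** Let $B=\{R_\infty=\infty\}$ and $q=\mathbf P(B)$. We have $q\le1-e^{-\vartheta w_0}$, by Theorem 4.1 if $\ell>0$ and trivially if $\ell=0$.

Let $a_t$ be the Lebesgue measure of $D_t$, and let $r_t=\mathbf E[\delta_t\mid\mathcal F_{t-1}]$. Since $g$ is nonincreasing, $r_t\le G(a_t)$. By the conditional Borel–Cantelli lemma, $r_t\to0$ almost surely on $B^c$. This settles the case $q=0$.

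If $q>0$, put $\bar a_T=(qT)^{-1}\sum_{t\le T}\mathbf E[a_t\mathbf 1_B]$. Jensen's inequality for the concave function $G$, and the identity $\mathbf EV_T=\pi_0\sum_{t\le T}\mathbf Ea_t$, give
$$\mathbf ER_T/T\le q\,G(\bar a_T)+o(1),\qquad \mathbf EV_T/T\ge q\,\pi_0\,\bar a_T.$$

Since $g\ge m$, the same law of the $p$-values also arises from a two-group model with null proportion $m$. That model is a mixture of independent streams, so validity gives $m\sum_{t\le T}\mathbf Ea_t\le w_0+\alpha\mathbf ER_T$. Hence $m\bar a_T\le\alpha G(\bar a_T)+o(1)$, and $\limsup\bar a_T\le u^*$.

The function $G(u)-\pi_0u$ is continuous and nondecreasing. So the left side of (7) is at most $q\Lambda$. ∎

**Proof of Theorem 4.2(ii).**

*Step 1: a two-phase rule.* Take parameters $\xi=(\theta_1,\theta_2,\psi,a,u,\lambda,K)$, with $\theta_1,\theta_2>0$, $\psi\in[0,\alpha]$ and $0<a,u<\lambda<1$. Require that
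$$k_1:=\frac{a(1-\alpha+\psi)}{1-\lambda}<w_0,\qquad k_2:=\frac u{1-\lambda}<K.$$

- Phase 1 uses the region $[0,a]$ and the charge $(\alpha-\psi)\mathbf 1_{[0,a]}+k_1\mathbf 1_{(\lambda,1]}$.
- Phase 2 uses the region $[0,u]$ and the charge $k_2\mathbf 1_{(\lambda,1]}$.

Both charges satisfy (2), by super-uniformity. The rule starts in phase 1 and moves permanently to phase 2 once $W\ge K$. It stops testing if $W<k_i$ during phase $i$. It is thus an α-investing rule, with wealth increments
$$\Delta_1=\psi\mathbf 1\{p\le a\}-k_1\mathbf 1\{p>\lambda\},\qquad \Delta_2=\alpha\mathbf 1\{p\le u\}-k_2\mathbf 1\{p>\lambda\}.$$

If $\mathbf Ee^{-\theta_i\Delta_i}<1$ for $i=1,2$, put
$$\Gamma(\xi,G)=\bigl(1-e^{-\theta_1(w_0-k_1)}\bigr)\bigl(1-e^{-\theta_2(K-k_2)}\bigr)\,G(u).$$
Otherwise put $\Gamma(\xi,G)=0$.

Suppose $\Gamma>0$. Both random walks then have positive drift. By Ville's inequality for $e^{-\theta_iW}$, the rule reaches phase 2 and tests forever with probability at least $\Gamma/G(u)$. On that event, $(R_T-V_T)/T\to G(u)-\pi_0u$ almost surely.

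Also, $\mathbf E\Delta_2>0$ implies $mu<\alpha G(u)$, so $u\le u^*$. Since $u/G(u)$ is nondecreasing, we obtain for every $\xi$
$$\liminf_T\frac{\mathbf E(R_T-V_T)}T\ge\Gamma(\xi,G)\,\frac{\Lambda}{G(u^*)}.$$

*Step 2: good parameters exist.* Fix $0<\theta_1<\vartheta$ and $0<u<u^*$. Define $\psi\in(0,\alpha]$ by
$$e^{-\theta_1\psi}=\rho:=\ell\vee e^{-\theta_1\alpha}.$$
Then $(\alpha-\psi)(\rho-\ell)=0$, which gives
$$\theta_1\ell(1-\alpha+\psi)-(1-\rho)=\theta_1(\ell-\alpha\rho)-H(\rho)<0.$$
The inequality follows from (5) if $\rho<\ell/\alpha$, and from $H(\rho)>0$ otherwise. On the other hand,
$$\frac{\mathbf Ee^{-\theta_1\Delta_1}-1}{G(a)}=\frac{1-G(\lambda)}{1-\lambda}\cdot\frac a{G(a)}\cdot\frac{e^{\theta_1k_1}-1}{k_1}\,(1-\alpha+\psi)-(1-\rho).$$
As $a\to0$ and then $\lambda\to1$, this tends to the negative quantity above.

The concave function $x\mapsto\alpha G(x)-mx$ is positive near 0, because $\ell<\alpha$. It is therefore positive on $(0,u^*)$. So $\mathbf E\Delta_2>0$ for $\lambda$ near 1, and then $\mathbf Ee^{-\theta_2\Delta_2}<1$ for small $\theta_2$.

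Take $\lambda$ near 1, then $a$ and $\theta_2$ small, then $K$ large. The two exponential inequalities are strict, so the parameters can be made rational. Letting $\theta_1\uparrow\vartheta$ and $u\uparrow u^*$ gives
$$\sup_{\xi\text{ rational}}\Gamma(\xi,G)\ge\bigl(1-e^{-\vartheta w_0}\bigr)G(u^*).$$

*Step 3: learning the parameters.* The quantity $\Gamma(\xi,G)$ is a lower semicontinuous function of the triple $(G(a),G(u),G(\lambda))$. Enumerate the admissible rational $\xi$.

The rule $\mathcal A_n$ observes $n$ $p$-values without testing or paying. For each of the first $n$ values of $\xi$, it computes the infimum of $\Gamma$ over triples within $n^{-1/3}$ of the empirical triple, in each coordinate. It then runs the two-phase rule $\hat\xi$ with the largest infimum.

By the Dvoretzky–Kiefer–Wolfowitz inequality, all the true triples lie in these neighbourhoods with probability tending to 1. On that event, $\Gamma(\hat\xi,G)\ge\Gamma(\xi,G)-o(1)$ for each fixed $\xi$. The later $p$-values are independent of $\hat\xi$, so Steps 1 and 2 give the lower bound. Part (i) gives the matching upper bound. ∎

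### A.3. Proofs for online FDR control

**Proof of Theorem 5.1(i).** Let $\tau=T$ in the first statement, and let $\tau\le T$ be a stopping time in the second. Put $Y=1\vee R_\tau$ and
$$v_t=V_{t\wedge\tau}-V_{(t-1)\wedge\tau},\qquad y_t=\mathbf E\Bigl[\frac1Y\Bigm|\mathcal F_t\Bigr],\qquad u_t=\mathbf E\Bigl[\frac{V_\tau-V_{t\wedge\tau}}Y\Bigm|\mathcal F_t\Bigr].$$
Lemma A.2 gives $u_t\le\alpha$. The variable $v_t\in\{0,1\}$ is $\mathcal F_t$-measurable, so
$$(u_{t-1},\,y_{t-1})=\mathbf E\bigl[(u_t+v_ty_t,\ y_t)\mid\mathcal F_{t-1}\bigr].$$

Let $B_t=(2\alpha-u_t)^2/y_t$. The map $(x,y)\mapsto x^2/y$ is convex for $y>0$, so Jensen's inequality gives
$$\begin{aligned}\mathbf EB_{t-1}&\le\mathbf E\,\frac{(2\alpha-u_t-v_ty_t)^2}{y_t}\\&=\mathbf E\bigl[B_t-2v_t(2\alpha-u_t)+v_ty_t\bigr]\\&\le\mathbf E\bigl[B_t-2\alpha v_t+v_ty_t\bigr].\end{aligned}$$
Sum over $t\le T$, and use $B_0\ge0$, $B_T=4\alpha^2Y$ and $\sum_t\mathbf E[v_ty_t]=u_0\le\alpha$. This yields $2\alpha\,\mathbf EV_\tau\le4\alpha^2\,\mathbf EY+\alpha$, which is (8). ∎

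**Proof of Theorem 5.1(ii).** Let $t_k=\lceil k/(2\alpha)\rceil$ for $k\ge2$. These times are distinct. Test at level $k/(k+1)$ at time $t_k$. At other times, reject only if $p_t=0$. After the first acceptance, reject nothing.

Before the first acceptance, let $k(t)$ be the largest $k\ge2$ with $t_k\le t$, or 1 if there is none. Put $x_t=V_t/k(t)$ and $M_t=(1+x_t)/2$. From the first acceptance on, freeze $x_t$ at its last value and put $M_t=x_t$. Almost surely $x_t\le1$ and $\mathrm{FDP}_t\le2\alpha x_t\le2\alpha M_t$.

The process $M$ can increase only when a true hypothesis is rejected at some time $t_{k+1}$. This has conditional probability $q\le(k+1)/(k+2)$, and it changes $x$ to $(kx+1)/(k+1)$. So when a true hypothesis is tested at $t_{k+1}$, the conditional mean of the new value of $M$ is
$$x+q\,\frac{(k+2)(1-x)}{2(k+1)}\le\frac{1+x}2.$$
Hence $M$ is a supermartingale for every stream. As $M_0=1/2$, we get $\mathbf E\,\mathrm{FDP}_\tau\le\alpha$.

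Now place independent uniform nulls at the times $t_k$, and false hypotheses with $p_t=0$ elsewhere. Then
$$\mathbf P(V_\infty\ge j)=\prod_{k=2}^{j+1}\frac k{k+1}=\frac2{j+2},$$
so $\mathbf EV_T\to\infty$. Also $R_T<t_{V_T+2}\le(V_T+2)/(2\alpha)+1$. Hence $\liminf\mathbf EV_T/\mathbf ER_T\ge2\alpha$, and (8) gives the limit. ∎

**Proof of Theorem 5.2.**

(i) Give the $j$-th discovery the rank $j$. For $x>0$, let $C(x)$ count the false discoveries up to time $\tau$ whose rank lies in $[x,ex]$. If this interval contains no integer, then $C(x)=0$.

Otherwise, apply Lemma A.2 between the first time at which $R_t+1\ge x$ and the first time at which $R_t=\lfloor ex\rfloor$, both capped at $\tau$. The denominator is at most $ex$, so
$$\mathbf EC(x)\le e\alpha x\,\mathbf P(R_\tau+1\ge x).$$
Integrate against $dx/x$. A false discovery of rank $j$ contributes $\int_{j/e}^jdx/x=1$ to the left side. The right side integrates to $e\alpha\,\mathbf E(R_\tau+1)$.

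(ii) For $z>1$, define $\sigma_0=0$ and
$$\sigma_j=\inf\{t>\sigma_{j-1}:\ V_t-V_{\sigma_{j-1}}>z\alpha R_t\},\qquad X_j=\frac{V_{\sigma_j}-V_{\sigma_{j-1}}}{R_{\sigma_j}}\,\mathbf 1\{\sigma_j<\infty\}.$$
Lemma A.2, with truncation and monotone convergence, gives $\mathbf EX_j\le\alpha\,\mathbf P(\sigma_{j-1}<\infty)$. Since $X_j>z\alpha$ on $\{\sigma_j<\infty\}$, induction gives $\mathbf P(\sigma_j<\infty)\le z^{-j}$.

Splitting $V_t$ at the times $\sigma_j$ shows that $\sup_t\mathrm{FDP}_t\le z\alpha+\sum_jX_j$. For $z=2$, the right side has mean at most $4\alpha$.

(iii) Take $z=e$. Each block $(\sigma_{j-1},\sigma_j]$ completed by time $t$ contains at most $e\alpha R_t+1$ false discoveries. The unfinished block contains at most $e\alpha R_t$. So on $\{\sigma_k=\infty\}$ we have $V_t<k(e\alpha R_t+1)$ for all $t$. The complement has probability at most $e^{-k}$.

(iv) For $z>1$, let $A=\{R_\infty=\infty,\ \limsup_t\mathrm{FDP}_t>z\alpha\}$. For every $s$, on $A$ there is $t>s$ with $V_t-V_s>z\alpha R_t$. Lemma A.2 and Markov's inequality give $\mathbf P(A\mid\mathcal F_s)\le1/z$. Lévy's zero–one law then gives $\mathbf 1_A\le1/z$ almost surely, so $\mathbf P(A)=0$. Let $z\downarrow1$. ∎

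### A.4. Auxiliary lemmas

Fix a procedure, and let $R(h)$ be its number of rejections along $h$. Let $\mathcal L(v,r)$ be a real-valued loss. For each $t$, let $\mathcal M_t$ be a nonempty Borel set of *moves*, that is, of laws for $(N_t,p_t)$. Define $U_0(v,h)=\mathcal L(v,R(h))$ and, for $h$ of length $t-1$,
$$U_{n+1}(v,h)=\max\Bigl\{\mathcal L(v,R(h)),\ \sup_{\mu\in\mathcal M_t}\int U_n\bigl(v+i\,\delta(hx),\,hx\bigr)\,\mu(di,dx)\Bigr\}.\tag{13}$$

**Lemma A.1.** The functions $U_n$ increase to a universally measurable function $U$. It satisfies $U(v,h)\ge\mathcal L(v,R(h))$ and
$$U(v,h)\ge\int U\bigl(v+i\,\delta(hx),\,hx\bigr)\,\mu(di,dx)\quad\text{for all }\mu\in\mathcal M_t.$$
Moreover, $U(v,h)$ is at most the supremum of the expected final loss over Borel strategies that start from $(v,h)$, choose moves, and stop at a bounded time.

*Proof.* We use three facts about bounded upper semianalytic functions on Borel spaces (Bertsekas and Shreve, 1978, Propositions 7.47, 7.48 and 7.50):

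- a partial supremum of such a function is upper semianalytic;
- so is its integral against a Borel kernel;
- a partial supremum admits universally measurable $\varepsilon$-maximizers.

For fixed $n$, $v$ and $t$, the function $U_n$ is bounded. By induction it is upper semianalytic, hence universally measurable, and $U_{n+1}\ge U_n$. Monotone convergence in (13) gives the two inequalities.

Consider the strategy that stops when the first term in (13) is the maximum, and otherwise plays an $\varepsilon$-maximizer. It stops within $n$ steps, and its expected loss is at least $U_n(v,h)-n\varepsilon$. Step by step, it can be modified on null sets to become Borel. Let $\varepsilon\to0$ and then $n\to\infty$. ∎

**Lemma A.2.** Let $\mathcal P$ be any of the three models, and let $\tau$ be a bounded stopping time with $\mathbf E\,\mathrm{FDP}_\tau\le\alpha$ for all streams in $\mathcal P$. Then, for every such stream and every stopping time $\sigma\le\tau$,
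$$\mathbf E\Bigl[\frac{V_\tau-V_\sigma}{1\vee R_\tau}\Bigm|\mathcal F_\sigma\Bigr]\le\alpha\quad\text{a.s.}$$

*Proof.* Fix a history $h$ of length $s$ on which $\sigma=s$. Form a new stream in which the first $s$ hypotheses are false and their $p$-values equal $h$. Keep all later statuses and conditional laws. The new stream belongs to $\mathcal P$.

The procedure is not randomized, so it makes the same first $s$ decisions under the new stream. None of these is now a false discovery. The FDR of the new stream at $\tau$ is therefore the conditional expectation in the statement, evaluated at $h$. ∎
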